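\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dn}{\partial_\nu}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\dive}{\operatorname{div}}

\begin{document}
\title{Regularity up to absolute zero for a non-isothermal Cahn--Hilliard model based on a microforce balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the non-isothermal Cahn--Hilliard system of Miranville and Schimperna, with the free energy chosen by Marveggio and Schimperna, in a smooth bounded three-dimensional domain. For smooth data of any size, we prove that the unique classical solution can break down only if the temperature approaches absolute zero. Fourier's law is allowed, and in that case the temperature is bounded from above on bounded time intervals without any further condition. We also prove that entropy solutions satisfying the energy inequality are unique and smooth as long as their temperature stays away from zero. The estimates previously known for this system are supercritical. Our main tool is a scale-critical, pointwise monotonicity formula, which gives a maximum principle although the system has order four.
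\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K41; 35B65; 35B50; 35A02; 80A22.

\section{Introduction}

The subject of this paper is the regularity of solutions to the system
\begin{align}
&u_t=m\Delta\chi,\label{o1}\\
&\chi\theta=-\alpha\Delta u-\lambda\theta+f(u),\label{o2}\\
&\Big(\frac{c_V}{2}\theta^2\Big)_t+m\theta(\chi+\lambda)\Delta\chi+\dive\Big(k(\theta)\nabla\frac1\theta\Big)=0\label{o3}
\end{align}
in a smooth, bounded, connected open set $\Omega\subset\mathbb R^3$. It describes phase separation in a binary mixture that conducts heat. The unknowns are the order parameter $u$, the absolute temperature $\theta$, and the ratio $\chi$ of the chemical potential to the temperature. The constants $m,\alpha,\lambda,c_V$ are positive, $f=F'$ is the derivative of a double-well potential, and $\kappa(\theta)=k(\theta)/\theta^2$ is the heat conductivity.

Miranville and Schimperna \cite{MiS} derived a family of such models from the two laws of thermodynamics and Gurtin's microforce balance \cite{Gu}. As in the theory of Alt and Paw\l ow \cite{AP}, the mass flux is driven by $\nabla\chi$. Consequently the leading term of the equation for $u$ is $\Delta(\theta^{-1}\Delta u)$, and the temperature enters at the highest order.

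The analysis of \eqref{o1}--\eqref{o3} was begun by Marveggio and Schimperna \cite{MaS}, for
\begin{equation}\label{klaw}
k(\theta)=k_0+k_1\theta^\beta
\end{equation}
with $k_0,k_1>0$ and $0\le\beta<2$. They proved a priori estimates and the weak sequential stability of entropy solutions, and of weak solutions when $\beta>5/3$. Fourier's law ($k_0=0$, $\beta=2$) and uniqueness were left open. Classical solutions of related models, with a different mass flux, have been constructed locally in time or near equilibria \cite{DLSS,GGKT}. The recent paper \cite{GGKT} still records uniqueness for \eqref{o1}--\eqref{o3} as unknown.

It is natural to ask, in the spirit of Nash \cite{Na}, which physical quantities have to degenerate when a smooth solution breaks down. A priori, $\theta$ could become infinite or zero, $\chi$ could blow up, or some derivative could blow up while the fields stay bounded. We show that only one scenario has to be considered:
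\begin{center}
\emph{no singularity forms unless the temperature approaches absolute zero.}
\end{center}
This holds for data of any size and for every nonincreasing conductivity, hence for \eqref{klaw} with $k_0\ge0$ and $0\le\beta\le2$. For Fourier's law we obtain an unconditional upper bound on $\theta$. A weak-strong uniqueness principle carries the regularity result over to entropy solutions. We do not decide whether absolute zero can actually be reached in finite time.

The difficulty is one of scaling. Put $w=\chi+\lambda$ and normalize the constants. At length $r\ll1$ the order parameter evolves in a time $r^4$, which is too short for heat conduction to act. Without conduction and without $f$ the system reduces to
\[
(\theta w)_t=-\Delta^2w,\qquad \theta_t=-w\Delta w,
\]
which is invariant under $(\theta,w)\mapsto(\theta,rw)(rx,r^4t)$. The key estimate of \cite{MaS} controls $\int\theta w^2$. A concentration at scale $r$ contributes only $O(r)$ to this integral, so the estimate is supercritical. Inserting the weight $1/(4\pi|x-y|)$ restores scale invariance, but it produces the term $(w\Delta w)(y)$, which has no sign. Our starting point is that this term equals $-\theta_t(y)$. What remains has a sign, by a weighted inequality for $\Delta^2$ of the type discovered by Mayboroda and Maz'ya \cite{MM}. For the reduced system in $\mathbb R^3$ the conclusion is that
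\begin{equation}\label{mono}
\theta+(-\Delta)^{-1}\big(\tfrac12\theta w^2\big)\quad\text{is nonincreasing in time at every point.}
\end{equation}
We prove a version of \eqref{mono} that accounts for the potential, the heat flux and the boundary. It bounds the temperature and a critical norm of the dissipation. If $\theta$ is bounded away from zero, the latter bound rules out any concentration of $w$.

Section~\ref{s:set} fixes the setting and Section~\ref{s:main} states the results. The monotonicity formula is proved in Section~\ref{s:est}, regularity in Section~\ref{s:reg}, and weak-strong uniqueness in Section~\ref{s:wsu}. Section~\ref{s:last} exhibits a class of global classical solutions.

\section{Setting of the problem}\label{s:set}

\subsection{Boundary and initial conditions}

Multiplying $u$, $w=\chi+\lambda$ and $t$ by constants, we may take $m=\alpha=c_V=1$. This rescales $f$ and $\kappa$ and preserves the assumptions made below. The problem becomes
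\begin{align}
&u_t=\Delta w,\label{e1}\\
&\theta w=-\Delta u+f(u),\label{e2}\\
&\theta\theta_t+\theta w\Delta w=\dive(\kappa(\theta)\nabla\theta),\label{e3}\\
&\dn u=\dn w=\dn\theta=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,\quad\theta(0)=\theta_0.\label{bc}
\end{align}
Differentiating \eqref{e2} and the condition $\dn u=0$ in time gives
\begin{equation}\label{ew}
\theta w_t+\Delta^2w=f'(u)\Delta w-w\theta_t,\qquad\dn\Delta w=0\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Balance laws}

Let $\E(u)=\io(\frac12|\nabla u|^2+F(u))$. For smooth solutions $\frac{d}{dt}\E(u)=\io\theta w\Delta w$, so that
\begin{equation}\label{cons}
\frac d{dt}\io u=0,\qquad\frac d{dt}\Big(\E(u)+\frac12\io\theta^2\Big)=0.
\end{equation}
Dividing \eqref{e3} by $\theta$ gives the entropy balance
\begin{equation}\label{ent}
\theta_t+\dive\Big(w\nabla w-\frac{\kappa(\theta)}\theta\nabla\theta\Big)=\sigma:=|\nabla w|^2+\frac{\kappa(\theta)}{\theta^2}|\nabla\theta|^2.
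\end{equation}

\section{Main results}\label{s:main}

\subsection{Assumptions on coefficients and data}

We assume the following throughout.
\begin{itemize}
\item[(H1)] $F\in C^\infty(\mathbb R)$, $F\ge0$, and $f=F'$ satisfies $|f''(s)|\le c(1+|s|)$.
\item[(H2)] $\kappa\in C^\infty(0,\infty)$ is positive and nonincreasing.
\item[(H3)] $u_0,\theta_0\in C^\infty(\Ob)$ and $\theta_0>0$ on $\Ob$. With $w_0=(f(u_0)-\Delta u_0)/\theta_0$, the functions $u_0$, $\theta_0$, $w_0$ and $\Delta w_0$ have zero normal derivative.
\end{itemize}
The potential $\frac14(u^2-1)^2$ satisfies (H1). Assumption (H2) covers
\begin{equation}\label{kap}
\kappa(\theta)=k_0\theta^{-2}+k_1\theta^{\beta-2},\qquad k_0\ge0,\quad k_1>0,\quad0\le\beta\le2.
\end{equation}

\subsection{Classical and entropy formulations}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. We set
\[
W^{2j,1}_q(T)=W^{1,q}(0,T;L^q(\Omega))\cap L^q(0,T;W^{2j,q}(\Omega)).
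\]

\begin{definition}
A \emph{classical solution} on $[0,T)$ is a solution $(u,w,\theta)$ of \eqref{e1}--\eqref{bc} of class $C^\infty(\Ob\times(0,T))$ such that, for every $T'<T$,
\[
u\in W^{1,8}(0,T';W^{2,8}(\Omega)),\qquad w\in W^{4,1}_8(T'),\qquad0<\theta\in C^{2,1}(\Ob\times[0,T']).
\]
\end{definition}

For the next definition write \eqref{kap} as $\kappa(\theta)=\sum_n\kappa_n\theta^{-n}$, a sum of one or two terms with $\kappa_n>0$ and $n\in[0,2]$. Put $e_n(s)=\int_1^sr^{-n-1}\,dr$.

\begin{definition}\label{d:ent}
Let $\kappa$ be given by \eqref{kap}. A \emph{finite-energy entropy solution} on $(0,T)$ is a triple with
\begin{gather*}
u\in L^\infty(0,T;H^1(\Omega))\cap W^{2,1}_2(T),\qquad w\in L^2(0,T;H^2(\Omega)),\\
\theta\in L^\infty(0,T;L^2(\Omega)),\qquad\theta>0\text{ a.e.},\qquad e_{n/2}(\theta)\in L^2(0,T;H^1(\Omega))
\end{gather*}
for each exponent $n$ occurring in $\kappa$, and with the following properties. Equations \eqref{e1}--\eqref{e2} hold a.e., with $\dn u=\dn w=0$ and $u(0)=u_0$. For every smooth $\zeta\ge0$ with $\zeta(T)=0$,
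\begin{multline}\label{entin}
\int_0^T\!\!\io\theta\zeta_t+\io\theta_0\zeta(0)\le\int_0^T\!\!\io\zeta w\Delta w\\
+\sum_n\kappa_n\int_0^T\!\!\io\big(\nabla e_n(\theta)\cdot\nabla\zeta-\zeta|\nabla e_{n/2}(\theta)|^2\big).
\end{multline}
Finally, for a.e.\ $t$,
\begin{equation}\label{enin}
\E(u(t))+\tfrac12\|\theta(t)\|^2\le\E(u_0)+\tfrac12\|\theta_0\|^2.
\end{equation}
\end{definition}

Inequality \eqref{entin} is the entropy inequality of \cite{MaS}, and the regularity required here is weaker than that obtained there. Inequality \eqref{enin} is not part of the definition in \cite{MaS}. By \eqref{cons} and lower semicontinuity, it holds for the limits of smooth solutions considered there when the initial energies converge.

\subsection{Main regularity theorems}

\begin{theorem}[Regularity up to absolute zero]\label{t:main}
Assume \textup{(H1)--(H3)}. Then \eqref{e1}--\eqref{bc} has a unique maximal classical solution, defined on $[0,T^*)$ with $0<T^*\le\infty$. If $T^*<\infty$, then
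\[
\liminf_{t\nearrow T^*}\ \min_{x\in\Ob}\theta(x,t)=0.
\]
\end{theorem}

\begin{theorem}[Upper bound on the temperature]\label{t:up}
Assume in addition that $\kappa$ is bounded, as it is for Fourier's law. Then every classical solution on $[0,T)$, $T<\infty$, satisfies
\begin{equation}\label{up}
\sup_{t<T}\Big(\|\theta(t)\|_\infty+\|u(t)\|_{H^2}+\sup_{y\in\Ob}\io\frac{(\theta w^2)(x,t)}{|x-y|}\,dx\Big)\le c,
\end{equation}
where $c$ depends only on $\Omega$, $F$, $\kappa$, the initial data and $T$.
\end{theorem}

\begin{theorem}[Uniqueness and regularity of entropy solutions]\label{t:wsu}
Assume \textup{(H1)}, \textup{(H3)} and \eqref{kap}. Every finite-energy entropy solution on $(0,T)$ coincides with the classical solution for $t<\min\{T,T^*\}$. If one such solution satisfies $\theta\ge\delta$ a.e.\ for some $\delta>0$, then $T^*>T$. That solution is therefore classical, and there is no other finite-energy entropy solution with the same data.
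\end{theorem}

\section{A priori estimates}\label{s:est}

In this section $(u,w,\theta)$ is a classical solution on $[0,T)$ with $T<\infty$, and $\kappa\le\kappa_*<\infty$. Constants $c$ may depend on $\Omega$, $F$, $\kappa$, the data and $T$.

\subsection{Energy and entropy estimates}

From \eqref{cons} and \eqref{ent} we get
\begin{equation}\label{basic}
\|u(t)\|_{H^1}+\|\theta(t)\|\le c,\qquad\io\theta(t)\ge\io\theta_0,\qquad\int_0^T\!\!\io\sigma\le c.
\end{equation}
If $\bar v$ is the mean of $v\in H^1(\Omega)$, then $|\bar v|\io\theta\le|\io\theta v|+\|\theta\|\|v-\bar v\|$. Hence
\begin{equation}\label{poin}
\|v\|_{H^1}\le c\Big(\|\nabla v\|+\Big|\io\theta v\Big|\Big).
\end{equation}
Since $\io\theta w=\io f(u)$ and $\|f(u)\|+\|f'(u)\|_3\le c$, it follows that
\begin{equation}\label{wH1}
\int_0^T\|w\|_{H^1}^2\le c.
\end{equation}

\subsection{A weighted inequality for the bilaplacian}

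Positivity of $\Delta^2$ with the weight $|x|^{-1}$ in $\mathbb R^3$ is due to Mayboroda and Maz'ya \cite{MM}. We need a form of it that applies to functions not vanishing at the pole and is stable under perturbation of the metric. We give a direct proof.

\begin{lemma}\label{l:flat}
There is an absolute constant $c_0>0$ such that every $v\in W^{2,4}(\mathbb R^3)$ with compact support in $B_\rho$ satisfies
\begin{equation}\label{flat}
\begin{split}
\mathcal B_0(v)&:=\int\Big(\frac{(\Delta v)^2}{|x|}+2\Delta v\,\nabla v\cdot\nabla\frac1{|x|}\Big)\\
&\ge c_0\rho^{-1/2}\int\Big(\frac{|D^2v|^2}{|x|^{1/2}}+\frac{|\nabla v|^2}{|x|^{5/2}}\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $W^{2,4}$, so we may assume that $v$ is smooth. Integrating by parts and using $\Delta|\nabla v|^2=2|D^2v|^2+2\nabla v\cdot\nabla\Delta v$, we find
\[
\mathcal B_0(v)=4\pi|\nabla v(0)|^2+\int\frac{2|D^2v|^2-(\Delta v)^2}{|x|}.
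\]
Write $D^2v(x)$ in an orthonormal frame with first vector $x/|x|$. Let $v_{rr}$ be its radial entry and $b\in\mathbb R^2$ its mixed entries. Let $\tau$ be the trace and $S$ the trace-free part of its tangential block. Then
\[
2|D^2v|^2-(\Delta v)^2=\mathfrak q-2(v_{rr}\tau-|b|^2),\qquad\mathfrak q:=v_{rr}^2+2|b|^2+2|S|^2.
\]
The matrix $|x|D^2|x|$ is the tangential projection, so
\[
\frac{v_{rr}\tau-|b|^2}{|x|}=\operatorname{cof}(D^2v):D^2|x|.
\]
This has integral zero, because the rows of $\operatorname{cof}(D^2v)$ are divergence free and $|x|\in W^{2,1}_{\rm loc}$. Therefore
\[
\mathcal B_0(v)\ge\int\frac{\mathfrak q}{|x|}\ge\rho^{-1/2}J,\qquad J:=\int\frac{\mathfrak q}{|x|^{1/2}}.
\]
We have $|\partial_r\nabla v|^2=v_{rr}^2+|b|^2$, so Hardy's inequality on rays gives $\int|x|^{-5/2}|\nabla v|^2\le16J$. Finally,
\[
\frac{\tau^2}4-4\mathfrak q\le(\Delta v)^2-|D^2v|^2=\sum_{i,j}\partial_i\partial_j\big(\partial_iv\,\partial_jv-\delta_{ij}|\nabla v|^2\big).
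\]
Multiplying by $|x|^{-1/2}\in W^{2,1}_{\rm loc}$ and integrating by parts twice, we get $\int|x|^{-1/2}\tau^2\le cJ$. Since $|D^2v|^2\le\mathfrak q+\tau^2/2$, this proves \eqref{flat}.
\end{proof}

Let $\G=(I-\Delta)^{-1}$ with Neumann boundary conditions. This operator preserves positivity and is bounded from $L^2(\Omega)$ to $C(\Ob)$.

\begin{lemma}\label{l:dom}
There is $c=c(\Omega)$ such that, for every $y\in\Ob$ and every nonnegative $\varphi\in C(\Ob)$,
\begin{equation}\label{green}
\io\frac{\varphi(x)}{|x-y|}\,dx\le c\Big(\G\varphi(y)+\io\varphi\Big).
\end{equation}
Moreover, every $w\in C^4(\Ob)$ with $\dn w=\dn\Delta w=0$ satisfies
\begin{equation}\label{pos}
w\Delta w+\G(w\Delta^2w)\ge-c\|w\|_{H^2}^2\qquad\text{on }\Ob.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Reflection.} Let $\M$ be the closed manifold obtained by gluing two copies of $\Ob$ along $\partial\Omega$. Near $\partial\Omega$ we use boundary normal coordinates $(x',x_3)$, where $x_3$ is the distance to $\partial\Omega$, taken with opposite signs in the two copies. The Euclidean metric becomes
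\[
\gamma=\sum_{i,j\le2}\gamma_{ij}(x',|x_3|)\,dx_i\,dx_j+dx_3^2,
\]
which is Lipschitz on $\M$. Functions on $\Omega$ are extended evenly. If $v\in W^{2,q}(\Omega)$ and $\dn v=0$, the extension lies in $W^{2,q}(\M)$ and $\Delta_\gamma v$ is the extension of $\Delta v$.

By compactness and linear changes of coordinates, each $y$ is the origin of a chart $B_{\rho_0}$ in which $\gamma(0)=I$. The radius $\rho_0$ and the ellipticity and Lipschitz constants of $\gamma$ do not depend on $y$.

\emph{The Green function.} Take $\eta\in C_c^\infty(B_{\rho_0})$ equal to $1$ on $B_{\rho_0/2}$. As $\gamma-I=O(|x|)$ and $\nabla\gamma$ is bounded,
\[
(I-\Delta_\gamma)\frac{\eta}{4\pi|x|}=\delta_y+H,\qquad|H|\le c|x|^{-2},
\]
with $H$ supported in the chart. Thus $H$ is bounded in $L^{6/5}(\M)$, and the solution of $(I-\Delta_\gamma)\Xi=-H$ is bounded in $H^1(\M)\subset L^6(\M)$. Scaled interior $W^{2,4}$ estimates on the balls $B_{|x|/2}(x)$ give
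\begin{equation}\label{rem}
|\Xi(x)|+|x||\nabla\Xi(x)|\le c|x|^{-1/2}\qquad\text{in }B_{\rho_0/2}.
\end{equation}
Likewise, $\Xi$ and $\nabla\Xi$ are bounded outside this ball. The function $G=\eta/(4\pi|x|)+\Xi$ satisfies $\G\varphi(y)=\int_\M G\varphi$. By \eqref{rem}, $G\ge-c$ on $\M$ and $G(x)\ge c^{-1}|x-y|^{-1}-c$ on $\Omega$. This proves \eqref{green}.

\emph{Proof of \eqref{pos}.} Since $\dn(w\Delta w)=0$, we have $w\Delta w=\G\big(w\Delta w-\Delta(w\Delta w)\big)$. So the left side of \eqref{pos} equals
\[
\G\big(w\Delta w-(\Delta w)^2-2\nabla w\cdot\nabla\Delta w\big).
\]
After an integration by parts, its value at $y$ is $\G(w\Delta w)(y)+\mathcal B(w)$, where
\[
\mathcal B(w)=\int_\M\Big(G(\Delta_\gamma w)^2+2\Delta_\gamma w\,\langle\nabla G,\nabla w\rangle_\gamma\Big).
\]
The first term is bounded in absolute value by $c\|w\|_\infty\|\Delta w\|\le c\|w\|_{H^2}^2$.

Let $\rho\le\rho_0/2$ and $v=\zeta w$, where $\zeta\in C_c^\infty(B_\rho)$ equals $1$ on $B_{\rho/2}$. Outside $B_{\rho/2}$ both $G$ and $\nabla G$ are bounded, so $|\mathcal B(w)-\mathcal B(v)|\le c_\rho\|w\|_{H^2}^2$. In the chart, $|\Delta_\gamma v-\Delta v|\le c(|x||D^2v|+|\nabla v|)$. Together with \eqref{rem} and Young's inequality this gives
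\[
\Big|\mathcal B(v)-\frac1{4\pi}\mathcal B_0(v)\Big|\le c\int\Big(\frac{|D^2v|^2}{|x|^{1/2}}+\frac{|\nabla v|^2}{|x|^{5/2}}\Big),
\]
with $c$ independent of $\rho$ and $y$. By Lemma~\ref{l:flat}, we can fix $\rho=\rho(\Omega)$ so small that $\mathcal B(v)\ge0$.
\end{proof}

\subsection{Key estimates}

Fix $T'<T$ and a number $\Lambda\ge3$ such that $\theta\le\Lambda$ on $\Ob\times[0,T']$. Put $L=\log\Lambda$. The constants in this subsection do not depend on $T'$ or $\Lambda$. For $0<s\le\Lambda$ define
\[
g(s)=\int_s^\Lambda\frac{\kappa(r)}r\,dr,\qquad\Psi(s)=-\int_0^sg(r)\,dr.
\]
The function $g$ is decreasing and $0\le g(s)\le\kappa_*\log(\Lambda/s)$. Hence
\begin{equation}\label{psi}
0\le sg(s)\le-\Psi(s)\le cL(1+s).
\end{equation}
Set
\[
P=\tfrac12w^2+g(\theta)\ge0,\qquad\Phi=\tfrac12\theta w^2+\Psi(\theta).
\]
Then $\dn P=0$, and \eqref{ent} reads $\theta_t+\Delta P=\sigma$. Also $\Phi_t=w(\theta w)_t-P\theta_t$. By \eqref{ew},
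\begin{equation}\label{local}
\Phi_t+w\Delta^2w-\tfrac12\Delta(P^2)+|\nabla P|^2+P\sigma=f'(u)w\Delta w.
\end{equation}
This is a pointwise form of the identity behind the key estimate of \cite{MaS}.

\paragraph{The unweighted estimate.}
Integrate \eqref{local} over $\Omega$. The right side is at most
\[
\|f'(u)\|_3\|w\|_6\|\Delta w\|\le\tfrac12\|\Delta w\|^2+c\|w\|_{H^1}^2.
\]
We have $\Phi(0)\le\frac12\theta_0w_0^2$ and $\theta P\le\Phi-2\Psi(\theta)$. Using \eqref{basic}--\eqref{wH1} and \eqref{psi}, we obtain
\begin{equation}\label{unw}
\sup_{t\le T'}\io\theta P+\int_0^{T'}\|w\|_{H^2}^2\le cL,\qquad\int_0^{T'}\|P\|_{H^1}^2\le cL^2.
\end{equation}
In particular $\|\theta w\|^2\le c\Lambda L$. By \eqref{e2} and Agmon's inequality,
\begin{equation}\label{uinf}
\|u\|_{H^2}\le c(\Lambda L)^{1/2},\qquad\|f'(u)\|_\infty\le c\big(1+\|u\|_{H^1}\|u\|_{H^2}\big)\le c(\Lambda L)^{1/2}.
\end{equation}

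\paragraph{The monotonicity formula.}
Put $N=\G\Phi$, $Z=\theta+N$ and $a=\kappa(\theta)/\theta$.

\begin{proposition}\label{p:mono}
We have $\dn Z=0$, $N\ge-cL$, and
\begin{equation}\label{Z}
Z_t-a\Delta Z+aN+\G(|\nabla P|^2)\le h(t)\qquad\text{on }\Ob\times(0,T'],
\end{equation}
where $h=c\big(1+\|P\|_{H^1}^2+(\Lambda L)^{1/2}\|w\|_{H^2}^2\big)$. Moreover $\int_0^{T'}h\le c\Lambda^{1/2}L^2$.
\end{proposition}

\begin{proof}
By \eqref{psi} and \eqref{basic}, $N\ge\G\Psi(\theta)\ge-cL$. Apply $\G$ to \eqref{local}, use $\G\Delta(P^2)=\G(P^2)-P^2$, and add \eqref{e3} divided by $\theta$. The result is
\begin{multline*}
Z_t+\big[w\Delta w+\G(w\Delta^2w)\big]+\tfrac12P^2+\G(|\nabla P|^2+P\sigma)\\
=\frac1\theta\dive(\kappa\nabla\theta)+\G\big(\tfrac12P^2+f'(u)w\Delta w\big).
\end{multline*}
The bracket is bounded from below by \eqref{pos}, and $\G(P\sigma)\ge0$. The last term is at most $c\|P\|_4^2+c\|f'(u)\|_\infty\|w\|_{H^2}^2$. Since $\kappa'\le0$, $\Delta N=N-\Phi$ and $\Phi\le\theta P$,
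\[
\frac1\theta\dive(\kappa\nabla\theta)\le a\Delta\theta=a\Delta Z-aN+a\Phi\le a\Delta Z-aN+\kappa_*P.
\]
Finally $\kappa_*P\le\frac12P^2+\frac12\kappa_*^2$. The assertions now follow from \eqref{unw} and \eqref{uinf}.
\end{proof}

\subsection{Consequences}

If $W\in C^2(\Ob)$ and $\dn W=0$, then $\Delta W\le0$ at every maximum point of $W$, including those on $\partial\Omega$. For such functions, an inequality $W_t-a\Delta W\le h_1(t)$ therefore implies
\[
\max W(t)\le\max W(0)+\int_0^th_1.
\]
If $h_1\ge0$ and the inequality is known only where $W>1$, the same holds with $\max\{1,\max W(0)\}$ in place of $\max W(0)$.

\begin{proof}[Proof of Theorem~\ref{t:up}]
Choose $\Lambda=\max\{3,\max_{\Ob\times[0,T']}\theta\}$, and consider a point where $Z>1$. If $\theta\le1$ there, then $N>0$. If $\theta>1$, then $a\le\kappa_*$. In both cases $-aN\le cL$, so $Z_t-a\Delta Z\le h+cL$ at that point. Since $Z(0)\le c$, the maximum principle gives $Z\le c\Lambda^{1/2}L^2$. As $\theta=Z-N\le Z+cL$, we obtain
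\[
\Lambda\le c\Lambda^{1/2}(\log\Lambda)^2.
\]
Hence $\Lambda\le c$, independently of $T'$. The bound on $u$ is \eqref{uinf}. Finally
\[
\G(\tfrac12\theta w^2)=Z-\theta-\G\Psi(\theta)\le c,
\]
and \eqref{green} and \eqref{unw} give the last bound in \eqref{up}.
\end{proof}

From now on $\Lambda\ge3$ is a fixed upper bound for $\theta$ on $\Ob\times[0,T)$. Then $P$, $N$ and $Z$ are defined on this whole set. The functions $N$ and $Z$ are bounded, and $h$ and $\|\nabla P\|^2$ belong to $L^1(0,T)$.

\begin{lemma}[Critical dissipation]\label{l:crit}
Suppose that $\theta\ge\delta>0$ on $\Ob\times[0,T)$. Fix $x_0\in\Ob$ and put $s(x,t)=\max\{|x-x_0|,(T-t)^{1/4}\}$. Then
\[
\int_0^T\!\!\io\frac{|\nabla P|^2}{s}\,dx\,dt<\infty.
\]
\end{lemma}

\begin{proof}
Let $D(t)=\io|\nabla P|^2/s$. For $y\in\Ob$ put $\xi=|y-x_0|(T-t)^{-1/4}$. Then $|x-y|\le(1+\xi)s(x,t)$ and $(1+\xi)^{-1}\ge\frac12(1-\xi^2)$. Also $D\le(T-t)^{-1/4}\|\nabla P\|^2$. By \eqref{green}, there is $c_1>0$ such that
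\[
\G(|\nabla P|^2)(y)\ge c_1D(t)-c_1|y-x_0|^2j'(t)-\|\nabla P\|^2,
\]
where
\[
j(t)=\int_0^t(T-\tau)^{-3/4}\|\nabla P(\tau)\|^2\,d\tau\le c(T-t)^{-3/4}.
\]
Choose $\psi\in C^2(\Ob)$ with $\psi(x_0)=0$, $\psi(y)\ge|y-x_0|^2$ and $\dn\psi=0$. A large multiple of a smooth truncation of the squared distance to $x_0$ will do. If $x_0\in\partial\Omega$, this distance is measured in boundary normal coordinates.

Since $a$ and $N$ are bounded, \eqref{Z} shows that $W=Z-c_1j\psi$ satisfies
\[
W_t-a\Delta W\le\big(h+\|\nabla P\|^2+c+cj\big)-c_1D,\qquad\dn W=0,
\]
where $c$ now depends also on $\delta$ and $x_0$. The expression in parentheses is integrable on $(0,T)$. By the maximum principle,
\[
Z(x_0,t)=W(x_0,t)\le c-c_1\int_0^tD.
\]
The left side is bounded from below, which proves the lemma.
\end{proof}

\section{Regularity at positive temperature}\label{s:reg}

In the next two subsections we keep the setting of Section~\ref{s:est} and assume that $\theta\ge\delta>0$ on $\Ob\times[0,T)$. Constants may depend on $\delta$. The functions $\theta$ and $\kappa(\theta)$ lie between positive constants, and $f'(u)$ and $g(\theta)$ are bounded. Put
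\[
K=\int_\delta^\theta\kappa(r)\,dr,\qquad\Omega_r(y)=\Omega\cap B_r(y),\qquad Q_r(y,\tau)=\Omega_r(y)\times(\tau-r^4,\tau).
\]
By \eqref{up},
\begin{equation}\label{morrey}
\int_{\Omega_r(y)}P(x,t)\,dx\le cr\qquad(y\in\Ob,\ t<T,\ r\le1).
\end{equation}

\subsection{The cost of a concentration}

\begin{lemma}\label{l:cost}
There are $\varepsilon,r_0>0$ and $M\ge1$ with the following property. Let $y\in\Ob$, $r\le r_0$ and $r^4<\tau<T$. If $|w|\le1/r$ on $Q_r(y,\tau)$ and $|w(y,\tau)|=1/(2r)$, then
\[
\int_{\tau-r^4}^\tau\int_{\Omega_{Mr}(y)}|\nabla P|^2\ge\varepsilon r.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} In Steps 1--3 we replace $w$ by $rw(y+rx,\tau+r^4t)$, we evaluate $\theta$ and $u$ at $(y+rx,\tau+r^4t)$, and we replace $\Omega$ by $(\Omega-y)/r$. These domains are uniformly smooth. With $V=\Delta w$, we have $|w|\le1$ on $Q_1=Q_1(0,0)$, and
\begin{align}
\theta\theta_t-r^2\Delta K&=-\theta wV,\label{r1}\\
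\theta w_t+\Delta V&=H:=r^2f'(u)V-w\theta_t.\label{r2}
\end{align}
For small $r_0$ there is a cutoff $0\le\zeta\le1$ that equals $1$ on $Q_{1/8}$ and vanishes for $|x|\ge1$ and for $t\le-1$. We can take it with $\dn\zeta=0$ and with derivatives up to order two bounded uniformly. Indeed, if the boundary does not meet $B_{1/4}$, use a radial cutoff in space supported in that ball. Otherwise use one that is radial in boundary normal coordinates about the nearest boundary point.

With all double integrals taken over $Q_1$, put
\[
X_0=\iint\zeta^4V^2,\qquad X_1=\iint\zeta^6|\nabla V|^2,\qquad X_2=\iint\zeta^8\big(w_t^2+|\Delta V|^2\big).
\]
These quantities are finite. Integration by parts gives
\begin{align*}
X_1&=-\iint V\dive(\zeta^6\nabla V)\le(X_0X_2)^{1/2}+c(X_0X_1)^{1/2},\\
X_0&=\iint w\,\Delta(\zeta^4V)\le c\big(X_0^{1/2}+X_1^{1/2}+X_2^{1/2}\big).
\end{align*}
Consequently
\begin{equation}\label{interp}
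X_0\le c(1+X_2^{1/2}),\qquad X_1\le c(1+X_2^{3/4}).
\end{equation}

\emph{Step 2: the temperature.} Test \eqref{r1} with $\zeta^6K$. The function $K$ is bounded, and $K\theta\theta_t$ is the time derivative of a bounded function of $\theta$. Hence
\[
r^2\iint\zeta^6|\nabla K|^2\le c(1+X_0).
\]
Next test \eqref{r1} with $\zeta^8K_t=\zeta^8\kappa\theta_t$, and integrate by parts in space and time. The term at $t=0$ has the favourable sign, and we obtain
\[
\iint\zeta^8\theta_t^2\le cr^2\iint\zeta^7\big(|\nabla K|^2+|\theta_t||\nabla K|\big)+c\iint\zeta^8|V||\theta_t|.
\]
By Young's inequality $\iint\zeta^8\theta_t^2\le c(1+X_0)$. Thus $\iint\zeta^8H^2\le c(1+X_0)$, uniformly in $r$.

\emph{Step 3: equicontinuity of $w$.} Test \eqref{r2} with $\zeta^8w_t$, and use
\[
\zeta^8\Delta V=\Delta(\zeta^8V)-2\nabla\zeta^8\cdot\nabla V-V\Delta\zeta^8,\qquad\int\Delta(\zeta^8V)w_t=\int\zeta^8VV_t.
\]
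This gives
\[
\frac d{dt}\int\zeta^8V^2+\delta\int\zeta^8w_t^2\le c\int\big(\zeta^8H^2+\zeta^6|\nabla V|^2+\zeta^4V^2\big).
\]
Since $\Delta V=H-\theta w_t$, Step 2 and \eqref{interp} yield
\[
\sup_{-1\le t\le0}\int\zeta^8V^2+X_2\le c(1+X_0+X_1)\le c(1+X_2^{3/4}).
\]
The left side is therefore bounded by $c$.

By local elliptic regularity and the embedding $H^2\subset C^{1/2}$, the function $w$ is uniformly $\frac12$-H\"older in $x$ on $Q_{1/16}$. For $\varrho\le1/16$, its mean over $\Omega_\varrho(0)$ varies by at most $c\varrho^{-3/2}\varrho^2X_2^{1/2}$ during the time interval $(-\varrho^4,0)$. So the oscillation of $w$ on $Q_\varrho$ is at most $c\varrho^{1/2}$. Since $|w(0,0)|=1/2$, we can fix $\varrho$, independently of $y,\tau,r$, so that $|w|\ge1/4$ on $Q_\varrho$.

\emph{Step 4: conclusion.} In the original variables, $P\ge1/(32r^2)$ on $Q_{\varrho r}(y,\tau)$. By \eqref{morrey}, the mean of $P$ over $\Omega_{Mr}(y)$ is at most $c(Mr)^{-2}$. Fix $M$ so that this is at most $1/(64r^2)$.

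If $Mr_0$ is small, the sets $\Omega_{Mr}(y)$ are star-shaped with respect to balls of comparable radius. They then satisfy Poincar\'e's inequality with constant $cMr$. For $\tau-(\varrho r)^4<t<\tau$ we deduce
\[
(\varrho r)^3r^{-4}\le c(Mr)^2\int_{\Omega_{Mr}(y)}|\nabla P(t)|^2.
\]
Integration over these times proves the lemma.
\end{proof}

\subsection{Boundedness of the rescaled chemical potential}

The two preceding lemmas have matching homogeneities. We use this to surround each point by a shell that carries too little dissipation for a concentration to cross it. The selection of such a shell is familiar from the partial regularity theory of the Navier--Stokes equations that originates in \cite{CKN}.

\begin{proposition}\label{p:bdd}
The function $w$ is bounded on $\Ob\times[0,T)$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Ob$ and let $s$ be as in Lemma~\ref{l:crit}. Note that
\begin{equation}\label{lip}
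|s(x,t)-s(y,\tau)|\le\max\{|x-y|,|t-\tau|^{1/4}\}.
\end{equation}
For $R>0$ define a finite measure on $\mathbb R$ by
\[
\mathfrak m_R(I)=\iint_{\{s\in I,\ s<(M+1)R\}}|\nabla P|^2\,dx\,dt.
\]
By Lemma~\ref{l:crit} and dominated convergence, $\mathfrak m_R(\mathbb R)=o(R)$ as $R\to0$. The weak type $(1,1)$ maximal inequality shows that
\begin{equation}\label{shell}
\mathfrak m_R([s_0-\ell,s_0+\ell])<\frac{\varepsilon\ell}{M+2}\qquad\text{for all }\ell>0
\end{equation}
holds for all $s_0$ outside a set of length at most $c\,\mathfrak m_R(\mathbb R)$. We may thus fix $R<\min\{r_0,T^{1/4}\}$ and $s_0\in(R/2,R)$ satisfying \eqref{shell}.

Let $d=(s_0-s)_+$. The function $t\mapsto\max_{\Ob}d|w|$ is continuous on $[0,T)$ and vanishes for $t\le T-s_0^4$. Suppose that it first takes the value $1$ at a time $\tau<T$, at a point $y$. Put $r=d(y,\tau)/2$. By \eqref{lip}, $d\ge r$ on the closure of $Q_r(y,\tau)$. Hence $\tau>r^4$, $|w|\le1/r$ on $Q_r(y,\tau)$, and $|w(y,\tau)|=1/(2r)$.

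On $\Omega_{Mr}(y)\times(\tau-r^4,\tau)$ we have $|s-s_0|\le(M+2)r$ and $s<(M+1)R$. By \eqref{shell}, the integral of $|\nabla P|^2$ over this set is less than $\varepsilon r$. This contradicts Lemma~\ref{l:cost}.

Thus $d|w|<1$, and $|w|\le2/s_0$ on $\{s\le s_0/2\}$. The compactness of $\Ob$ finishes the proof.
\end{proof}

\subsection{Local existence and continuation}

We use two standard results.
\begin{itemize}
\item[(A)] \cite{DHP}. Let $j\in\{1,2\}$ and $q\in\{4,8\}$. Let $b$ be continuous and positive on $\Ob\times[0,T]$, and let $H\in L^q(\Omega\times(0,T))$. The problem $v_t+b(-\Delta)^jv=H$, with $\dn\Delta^iv=0$ for $0\le i<j$ and a smooth initial value satisfying these conditions, has a unique solution in $W_q^{2j,1}(T)$.
\item[(B)] \cite[Sections 5.1--5.2]{PS}. Let $Y_1\subset Y_0$ be densely embedded Banach spaces, and let $\mathcal U$ be open in $(Y_0,Y_1)_{1-1/q,q}$. Let $(\mathcal A,\mathcal F):\mathcal U\to\mathcal L(Y_1,Y_0)\times Y_0$ be smooth, with each $\mathcal A(U)$ having maximal $L^q$ regularity on bounded intervals. Then $U_t+\mathcal A(U)U=\mathcal F(U)$, $U(0)\in\mathcal U$, has a unique local solution in $W^{1,q}(Y_0)\cap L^q(Y_1)$. For $t>0$ it is smooth with values in $Y_1$.
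\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Local existence and uniqueness.} For $U=(u,\theta,w)$, write \eqref{e1}, \eqref{e3} and \eqref{ew} as
\begin{gather*}
u_t-\Delta w=0,\qquad\theta_t-a\Delta\theta=H_0:=\frac{\kappa'(\theta)}\theta|\nabla\theta|^2-w\Delta w,\\
w_t+\frac1\theta\Delta^2w+\frac{aw}\theta\Delta\theta=\frac{f'(u)\Delta w-wH_0}\theta.
\end{gather*}
Let $D_j$ be the domain of the $j$-th power of the Neumann Laplacian in $L^8(\Omega)$. Take
\[
q=8,\qquad Y_0=D_1\times L^8\times L^8,\qquad Y_1=D_1\times D_1\times D_2.
\]
The trace space embeds in $C^1\times C^1\times C^3$, and we let $\mathcal U=\{\min\theta>0\}$. The coefficients and the right sides are smooth on $\mathcal U$. With frozen coefficients the left side is triangular. One solves for $\theta$ and then for $w$ by (A), and finally for $u$ by integration in time. So (B) applies.

The function $\theta w+\Delta u-f(u)$ is constant in time and vanishes initially. The system just solved is therefore equivalent to \eqref{e1}--\eqref{bc}. Smoothness in space for $t>0$ follows by induction from the smoothness in time and the Neumann problems
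\[
\Delta w=u_t,\qquad\Delta u=f(u)-\theta w,\qquad\Delta\int_1^\theta\kappa(r)\,dr=\theta\theta_t+\theta wu_t.
\]
The functions $a$ and $H_0$ are H\"older continuous up to $t=0$. Schauder theory and (H3) then give $\theta\in C^{2,1}$ up to $t=0$. We have obtained a unique maximal classical solution.

\emph{Continuation.} Suppose that $T=T^*<\infty$ and that the limit inferior in the theorem is positive. Then $\theta\ge\delta>0$ on $\Ob\times[0,T)$. We change $\kappa$ on $(0,\delta)$ so that it becomes bounded and still satisfies (H2). This does not affect the solution. By Theorem~\ref{t:up} and Proposition~\ref{p:bdd}, the functions $\theta$, $u$ and $w$ are bounded. By \eqref{unw}, $\Delta w\in L^2(\Omega\times(0,T))$.

Testing \eqref{e3} with $K_t$ gives $\theta_t\in L^2(\Omega\times(0,T))$. Testing \eqref{ew} with $w_t$ then gives $w_t\in L^2(\Omega\times(0,T))$ and
\[
\Delta w\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\subset L^4(\Omega\times(0,T)).
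\]
The function $\theta^2$ solves the uniformly parabolic equation
\[
(\theta^2)_t-\dive(a\nabla\theta^2)=-2\theta w\Delta w
\]
with zero conormal derivative. Its source lies in $L^4$, and $4>5/2$. By the De Giorgi--Nash theorem \cite[Chapter VI]{Li}, $\theta$ extends to a H\"older continuous function on $\Ob\times[0,T]$.

We may now apply (A) to $K_t-a\Delta K=-\kappa w\Delta w$ and then to \eqref{ew}. With $q=4$ we get $w\in W^{4,1}_4(T)$. Hence $\Delta w$ is bounded, because $4>7/2$. With $q=8$ we get $K\in W_8^{2,1}(T)$, hence $\theta\in W^{2,1}_8(T)$, and $w\in W_8^{4,1}(T)$. Thus $U(t)$ has a limit in $\mathcal U$ as $t\nearrow T$. By (B) the solution extends beyond $T^*$, a contradiction.
\end{proof}

\section{Weak-strong uniqueness}\label{s:wsu}

We prove Theorem~\ref{t:wsu} by the relative energy method. See \cite{FN} for heat-conducting fluids and \cite{LRS,BF} for other non-isothermal phase-field systems.

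Let $(u,w,\theta)$ be as in Definition~\ref{d:ent}, and let $(\tilde u,\tilde w,\tilde\theta)$ be the classical solution. We work on $[0,T']$ with $T'<\min\{T,T^*\}$, and constants may depend on both solutions. Set
\[
v=u-\tilde u,\qquad\omega=w-\tilde w,\qquad\vartheta=\theta-\tilde\theta,\qquad\rho=\theta/\tilde\theta.
\]

\subsection{The relative energy inequality}

By \eqref{enin} and \eqref{cons}, for a.e.\ $t$,
\[
\mathcal R(t):=\io\Big(\frac{|\nabla v|^2+\vartheta^2}2+F(u)-F(\tilde u)-f(\tilde u)v\Big)\le-\io\tilde\theta\tilde wv-\io\tilde\theta\vartheta.
\]
Let $r_f=f(u)-f(\tilde u)-f'(\tilde u)v$. From \eqref{e1}, \eqref{e2} and \eqref{ew} we get
\[
\frac d{dt}\io\tilde\theta\tilde wv=\io\tilde\theta\tilde w\Delta\omega+\io(\theta w-\tilde\theta\tilde w-r_f)\Delta\tilde w.
\]
To estimate $-\io\tilde\theta\vartheta$, take $\zeta$ in \eqref{entin} to be $\tilde\theta$ times an approximation of the indicator function of $[0,t]$. This is allowed by density, since $\tilde\theta\in C^1$. We also use
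\[
\tilde\theta_t=-\tilde w\Delta\tilde w+\frac1{\tilde\theta}\sum_n\kappa_nd_n,\qquad d_n:=\dive(\tilde\theta^{-n}\nabla\tilde\theta).
\]
Each $d_n$ is bounded and has mean zero. Adding up, we obtain
\begin{equation}\label{rel}
\mathcal R(t)\le\int_0^t\!\!\io\big(\tilde\theta\omega\Delta\omega+(r_f-\vartheta\omega)\Delta\tilde w\big)+\sum_n\kappa_n\int_0^tI_n,
\end{equation}
where
\[
I_n=\io\big(\nabla e_n(\theta)\cdot\nabla\tilde\theta-\tilde\theta|\nabla e_{n/2}(\theta)|^2-\rho d_n\big).
\]

\subsection{Estimate of the remainders}

Below, $\eta>0$ is arbitrarily small.

\paragraph{Heat flux.}
Put $X=\nabla e_{n/2}(\rho)$ and $Y=\rho^{-n/2}\nabla\log\tilde\theta$. By the chain rule,
\[
\nabla e_n(\theta)\cdot\nabla\tilde\theta=\tilde\theta^{1-n}(X+Y)\cdot Y,\qquad\tilde\theta|\nabla e_{n/2}(\theta)|^2=\tilde\theta^{1-n}|X+Y|^2.
\]
Also $\tilde\theta^{1-n}X\cdot Y=\tilde\theta^{-n}\nabla\tilde\theta\cdot\nabla e_n(\rho)$. Integrating this last term by parts, we find
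\[
I_n=-\io\tilde\theta^{1-n}|X|^2-\io d_n\big(\rho-1-e_n(\rho)\big).
\]
Let $b_n=(e_{n/2}(\frac12)-e_{n/2}(\rho))_+$, which belongs to $L^2(0,T';H^1(\Omega))$. Treating $\rho\ge\frac12$ and $\rho<\frac12$ separately, we see that
\[
|\rho-1-e_n(\rho)|\le c(\vartheta^2+b_n^2).
\]
The set $\{b_n>0\}$ has measure at most $c\|\vartheta\|^2$. Hence
\[
\|b_n\|^2\le\eta\|\nabla b_n\|^2+c_\eta\|b_n\|_1^2\le\eta\|X\|^2+c_\eta\|b_n\|^2\|\vartheta\|^2.
\]
It follows that $I_n\le c(1+\|b_n\|^2)\|\vartheta\|^2$.

\paragraph{Mass flux.}
The function $v$ has mean zero, and $|r_f|\le c(1+|u|)v^2$. The first space integral in \eqref{rel} is therefore at most
\[
-c^{-1}\|\nabla\omega\|^2+c\big(\|\omega\|^2+\|\vartheta\|^2+\|\nabla v\|^2\big).
\]
From $\tilde\theta\omega=-\Delta v+f(u)-f(\tilde u)-\vartheta w$ we get
\[
\|\omega\|_{(H^1)'}\le c\|\nabla v\|+c\|w\|_3\|\vartheta\|.
\]
We combine this with $\|\omega\|^2\le\eta\|\nabla\omega\|^2+c_\eta\|\omega\|_{(H^1)'}^2$.

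\paragraph{Conclusion.}
By (H1),
\[
\io|F(u)-F(\tilde u)-f(\tilde u)v|\le c\|v\|_3^2\le\tfrac14\|\nabla v\|^2+c\|v\|^2.
\]
By \eqref{e1},
\[
\|v(t)\|^2=-2\int_0^t\!\!\io\nabla v\cdot\nabla\omega\le\int_0^t\big(\eta\|\nabla\omega\|^2+c_\eta\|\nabla v\|^2\big).
\]
For small $\eta$, inequality \eqref{rel} now gives
\[
\|\nabla v(t)\|^2+\|\vartheta(t)\|^2\le c\int_0^t\Big(1+\|w\|_3^2+\sum_n\|b_n\|^2\Big)\big(\|\nabla v\|^2+\|\vartheta\|^2\big).
\]
The first factor in the integrand is integrable in time. Gronwall's lemma yields $v=\vartheta=0$, and then $\omega=0$ by \eqref{e2}.

Finally, suppose that $\theta\ge\delta$ a.e.\ and $T^*\le T$. Then $\tilde\theta\ge\delta$ on $\Ob\times[0,T^*)$, which contradicts Theorem~\ref{t:main}. This completes the proof of Theorem~\ref{t:wsu}.\qed

\section{A class of global classical solutions}\label{s:last}

Theorem~\ref{t:main} reduces global regularity to a lower bound on $\theta$. The monotonicity formula gives no such bound, and for arbitrary data the question remains open. At high temperature a perturbation argument provides one, with no restriction on the size of $u_0$.

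\begin{proposition}
Let $\kappa$ be constant, and let \textup{(H1)} hold. Suppose that $(u_0,1)$ satisfies \textup{(H3)}. If $\theta_0\equiv\Theta$ is a sufficiently large constant, depending on $u_0$, then $T^*=\infty$.
\end{proposition}

\begin{proof}
Take $\theta/\Theta$, $\Theta w$ and $t/\Theta$ as the new $\theta$, $w$ and $t$. Equations \eqref{e1}, \eqref{e2} and \eqref{ew} are unchanged. With $\epsilon=\Theta^{-2}$, equation \eqref{e3} becomes
\begin{equation}\label{hot}
\theta\theta_t-\kappa\Delta\theta=-\epsilon\theta w\Delta w,\qquad\theta(0)=1.
\end{equation}
The balances of energy and entropy give
\[
\tfrac12\|\theta(t)-1\|^2+\epsilon\E(u(t))+\int_0^t\big(\epsilon\|\nabla w\|^2+\kappa\|\nabla\log\theta\|^2\big)=\epsilon\E(u_0).
\]
Suppose that $|\theta-1|\le\frac12$ and $\|w\|_{H^2}\le A$ on $[0,t_1]$, where $A\ge1$ and $\epsilon A^4\le1$. Let $I\subset[0,t_1]$ be any interval of length at most one. The constants below do not depend on $A$, $\epsilon$, $t_1$ or $I$.

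As in \eqref{wH1}, $\int_I\|w\|_{H^1}^2\le c$. Testing \eqref{hot} with $\theta_t$ gives
\[
\|\theta_t\|^2+2\kappa\frac d{dt}\|\nabla\theta\|^2\le c\epsilon^2A^4\le c\epsilon.
\]
Since $\int_0^{t_1}\|\nabla\theta\|^2\le c\epsilon$, the uniform Gronwall lemma yields $\int_I\|\theta_t\|^2\le c\epsilon$. Hence $\int_I\|w\theta_t\|^2\le c$. Testing \eqref{ew} with $w$ gives
\[
\frac d{dt}\io\theta w^2+\|\Delta w\|^2\le c\|w\|_{H^1}^2+c\|w\theta_t\|^2.
\]
So $\|w\|\le c$ and $\int_I\|\Delta w\|^2\le c$, and $\|u\|_\infty\le c$ by \eqref{e2}. Testing \eqref{ew} with $w_t$ now gives
\[
\frac d{dt}\|\Delta w\|^2\le c\|\Delta w\|^2+c\|w\theta_t\|^2.
\]
By the uniform Gronwall lemma again, $\|w\|_{H^2}\le c_2$ on $[0,t_1]$. Fix $A=c_2+1$.

Finally, $\theta^2-1$ vanishes at $t=0$ and solves a uniformly parabolic equation in divergence form. Both this function and the source are $O(\epsilon^{1/2})$ in $L^\infty(0,t_1;L^2(\Omega))$. Since $2>3/2$, the local-in-time $L^\infty$ estimate for such equations gives $|\theta-1|\le c\epsilon^{1/2}$.

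For small $\epsilon$ both assumed bounds have been strictly improved, so by continuity they hold on $[0,T^*)$. Theorem~\ref{t:main} then gives $T^*=\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} H.W. Alt and I. Paw\l ow, A mathematical model of dynamics of non-isothermal phase separation, \emph{Phys. D} 59 (1992), 389--416.
\bibitem{BF} A. Brunk and M. Fritz, Generalised dissipative solutions for a non-isothermal phase-field system: existence, weak-strong uniqueness, and long-time behaviour, arXiv:2608.26297.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{DLSS} F. De Anna, C. Liu, A. Schl\"omerkemper and J.-E. Sulzbach, Temperature dependent extensions of the Cahn--Hilliard equation, arXiv:2112.14665.
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.
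\bibitem{FN} E. Feireisl and A. Novotn\'y, Weak-strong uniqueness property for the full Navier--Stokes--Fourier system, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.
\bibitem{GGKT} M.-H. Giga, Y. Giga, N. Kajiwara and K. Tsuda, Remarks on temperature-dependent Cahn--Hilliard equations, arXiv:2610.13140.
\bibitem{Gu} M.E. Gurtin, Generalized Ginzburg--Landau and Cahn--Hilliard equations based on a microforce balance, \emph{Phys. D} 92 (1996), 178--192.
\bibitem{LRS} R. Lasarzik, E. Rocca and G. Schimperna, Weak solutions and weak-strong uniqueness for a thermodynamically consistent phase-field model, arXiv:1907.12816.
\bibitem{Li} G.M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{MaS} A. Marveggio and G. Schimperna, On a non-isothermal Cahn--Hilliard model based on a microforce balance, \emph{J. Differential Equations} 274 (2021), 924--970; arXiv:2004.02618.
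\bibitem{MM} S. Mayboroda and V. Maz'ya, Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation, \emph{Invent. Math.} 175 (2009), 287--334.
\bibitem{MiS} A. Miranville and G. Schimperna, Nonisothermal phase separation based on a microforce balance, \emph{Discrete Contin. Dyn. Syst. Ser. B} 5 (2005), 753--768.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\end{thebibliography}
\end{document}
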